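\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\renewenvironment{proof}{\par\noindent{\bfseries Proof:} }{\qed\par\medskip}
\setlist[enumerate]{label={(\arabic*)}}
\newcommand{\RCA}{\mathbf{RCA}_0}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\ATR}{\mathbf{ATR}_0}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\oo}[2]{\mathopen]#1,#2\mathclose[}
\newcommand{\oc}[2]{\mathopen]#1,#2\mathclose]}

\title{Reverse mathematics of continuous injections of\\ countable second countable spaces}
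\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Genovesi proved that several characterizations of regular scattered countable second countable (CSC) spaces are equivalent to arithmetic transfinite recursion. We show that much weaker statements already have this strength. Over $\RCA$, arithmetic transfinite recursion is equivalent to every locally compact countable metric space having an effectively continuous injection into a scattered linear order. The target may also be a complete countable metric space or a compact effectively $T_2$ CSC space. If the target is only required to be compact and $T_2$, then the statement holds in every model of $\RCA$ in which arithmetic comprehension fails. We also show that local compactness is not $\Pi^1_1$ over $\ACA$, determine the strength of the completeness and orderability of compact spaces, and characterize the sets of degrees of metrics on recursive $T_3$ CSC spaces. These results answer the eight questions at the end of Genovesi's paper.
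\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
This paper concerns the axioms needed to map a countable space continuously and injectively into a small space. A countable regular second countable space is scattered exactly when it embeds into a countable well-order, exactly when it has a continuous bijection onto a compact Hausdorff space, and exactly when it is completely metrizable \cite{Belnov,Katetov,Knaster}. Such statements can be formalized in second order arithmetic with the countable second countable (CSC) spaces of Dorais \cite{Dorais}. Their connection with arithmetic transfinite recursion goes back to work of Friedman and Hirst on countable closed sets and countable metric spaces \cite{Friedman,FH,Hirst}.

Genovesi \cite[Theorem 15.1]{G} proved that a long list of such characterizations are equivalent to $\ATR$ over $\RCA$. The list includes the statements that every $T_3$ scattered CSC space embeds into a well-order, is completely metrizable, and is homeomorphic to a scattered linear order with countably many cuts. He ended with eight questions. One asks whether the last statement becomes provable in $\ACA$ when the condition on cuts is dropped. Another asks whether the complete metrizability of spaces that already have a metric implies even $\ACA$. Since then, DeLapo and Gonzalez \cite{DG} have computed the index sets of the metrizable and completely metrizable CSC spaces, and Sanders \cite{Sanders} has studied related theorems in higher order arithmetic. We know of no earlier answer to any of the eight questions.

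Our main result, Theorem~\ref{main}, strengthens Genovesi's equivalences in three ways at once. The spaces may be assumed to be locally compact and to come with a metric. The map need only be an effectively continuous injection. The target may be any scattered linear order, any complete countable metric space, or any compact effectively $T_2$ CSC space. Each of the three resulting statements still implies $\ATR$ over $\RCA$, which settles the two questions above.

The reversals for these characterizations in \cite{G} recover a compact neighborhood of each point from a compactification or a complete metric. A continuous injection does not directly provide such neighborhoods. Nor does a scattered order provide a compactification for free, since Clote \cite{Clote} showed that enumerating the cuts of scattered orders requires $\ATR$. We instead put a topology on a threefold copy of a tree and show that any injection as above eventually bounds every branch of the tree. Bounds of this kind occur in Kechris's work on $\sigma$-bounded sets \cite{Kechris}, and they replace the moduli for arrays of trees in \cite[Section 10]{G}. The same spaces show that local compactness is not $\Pi^1_1$ over $\ACA$.

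The second part treats the remaining questions. We show that when arithmetic comprehension fails, every $T_2$ CSC space embeds into a compact one. Thus the word ``effectively'' cannot be removed from our third kind of target. We prove that the completeness of effectively compact metric spaces is equivalent to $\ACA$, and we remove the hypothesis that $\omega^\omega$ is well-founded from Genovesi's well-ordering theorem for strongly compact spaces. Finally, we answer a question of Shafer by describing the sets of degrees of metrics on recursive $T_3$ spaces. The degree $\mathbf{0}'''$ always suffices and is sometimes necessary.

\part{Continuous injections and $\ATR$}
After fixing definitions, we introduce the spaces used in most of our reversals and prove the main theorem. References to \cite{G} follow the numbering of the arXiv version.

\section{Notation}
A tree is a nonempty subset of $\N^{<\N}$ closed under initial segments. We write $\sigma\sqsubseteq\tau$ for extension, $\sigma\sqsubset\tau$ for proper extension, and $\sigma|_k$ for the initial segment of length $k$. The children of $\sigma$ are the nodes $\sigma^\frown(m)$ of the tree. A node is ill-founded if a branch passes through it. Intervals are written $\oo{a}{b}$ and $\oc{a}{b}$, and $\pm\infty$ are allowed as excluded endpoints. A linear order is scattered if $\Q$ has no order embedding into it.

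To find something \emph{effectively} is to find it from the given sets by primitive recursion and terminating searches, so that the resulting function exists in $\RCA$. We use $\mathbf{B}\Sigma^0_1$ and bounded $\Sigma^0_1$ comprehension without comment.

\begin{thm}\label{simpson}(See \cite[III.1.3, III.7.2, V.5.2]{Simp}) Over $\RCA$:
\begin{enumerate}
\item $\ACA$ is equivalent to the existence of the range of every injection $h:\N\to\N$, and to K\H{o}nig's lemma.
\item $\ATR$ is equivalent to the existence of $\{i: T_i\text{ has a branch}\}$ for every sequence of trees $(T_i)_{i\in\N}$ with at most one branch each.
\end{enumerate}
\end{thm}

\section{Countable second countable spaces}
We recall the definitions from \cite{Dorais,G}.

\begin{defin}
A CSC space consists of a set $X\subseteq\N$, a sequence $(U_i)_{i\in\N}$ of basic sets covering $X$, and a function $k$ with $x\in U_{k(x,i,j)}\subseteq U_i\cap U_j$ whenever $x\in U_i\cap U_j$. A set is open if it contains a basic neighborhood of each of its points. A space is scattered if each nonempty subset has an isolated point.

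A map $\varphi:X\to Y$ is effectively continuous if some function assigns to each $x$ and each basic $V\ni\varphi(x)$ a basic neighborhood of $x$ inside $\varphi^{-1}(V)$. It is an effective embedding if it is also injective and some function assigns to each $x$ and each basic $U\ni x$ a basic $V\ni\varphi(x)$ with $\varphi^{-1}(V)\subseteq U$. An effective homeomorphism is a surjective effective embedding.
\end{defin}

Using $k$, we effectively obtain basic neighborhoods $N(x,0)\supseteq N(x,1)\supseteq\cdots$ of each point $x$ such that $N(x,s)\subseteq U_i$ whenever $i\le s$ and $x\in U_i$. In a $T_1$ space we also arrange that $N(x,s)\subseteq\{x\}\cup\{y:y\ge s\}$.

Linear orders carry the basis of open intervals unless stated otherwise. The upper limit topology has the intervals $\oc{a}{b}$ as a basis. A countable metric space carries a basis of clopen balls, as in \cite[Proposition 3.10]{G}. It is complete if every Cauchy sequence converges. We call it \emph{weakly complete} if every sequence with $d(z_n,z_m)\le 2^{-n}$ for $n<m$ converges. A space is metrizable, completely metrizable, orderable or well-orderable if it is effectively homeomorphic to a space of the corresponding kind.

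\begin{defin}
A space is $T_3$ if it is $T_0$ and regular. It is effectively $T_2$, or $eT_2$, if there are functions $H_0,H_1$ such that $U_{H_0(x,y)}\ni x$ and $U_{H_1(x,y)}\ni y$ are disjoint for $x\ne y$. It is $uT_3$ if it is $T_0$ and there are functions $R_0,R_1$ such that, for $x\in U_i$ and $y\notin U_i$,
\[
x\in U_{R_0(x,i)}\subseteq U_i,\qquad y\in U_{R_1(x,i,y)}\subseteq X\setminus U_{R_0(x,i)}.
\]
It has an algebra of clopen sets if the basis is effectively closed under intersection and complement.
\end{defin}

\begin{defin}
A space is compact if every enumerated cover by basic sets has a finite subcover. It is strongly compact if every cover by a sequence of open sets has a finite subcover. We add the word ``effectively'' when the covering relation, that is, the set of finite basic covers, exists. A space is locally compact if each point has a compact neighborhood.
\end{defin}

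This is Dorais's definition of compactness. In \cite{G} it is phrased with a set of indices instead of an enumeration. The two agree over $\ACA$ and for metric spaces, and every space that we prove compact is compact in both senses.

\begin{thm}\label{known}
\begin{enumerate}
\item $\RCA$ proves that a CSC space is metrizable if and only if it is $uT_3$, if and only if it is $T_0$ and effectively homeomorphic to a space with an algebra of clopen sets. Such spaces are $eT_2$. $\ACA$ proves that $T_2$ spaces are $eT_2$, that $T_3$ spaces are $uT_3$, and that continuous maps are effectively continuous \cite[Sections 3, 4 and Theorem 5.13]{G}.
\item $\RCA$ proves that effective homeomorphisms preserve compactness and effective compactness \cite[Section 3]{Dorais}, that effectively compact $eT_2$ spaces are $uT_3$, and that well-orders with a maximum are compact \cite[Theorem 6.10, Proposition 6.12]{G}.
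\item $\ATR$ proves that every $T_3$ scattered CSC space has a Cantor--Bendixson rank function into a well-order \cite[Lemma 15]{Friedman}, embeds into a well-order, and is completely metrizable \cite[Theorems 11.14 and 12.13]{G}.
\end{enumerate}
\end{thm}

The following is proved over $\ACA$ in \cite[Lemma 9.5]{G}.

\begin{prop}\label{lcscat}
$\RCA$ proves that every locally compact $eT_2$ CSC space is scattered.
\end{prop}
\begin{proof}
Suppose that $S\neq\emptyset$ has no isolated point. Take a basic set $B_0$ which meets $S$ and lies in a compact set $K$. Given a basic $B_n$ meeting $S$, search for $z_n\in B_n\cap S$ with $z_n\ne n$. If $n\in X$, let $B_{n+1}$ be a basic neighborhood of $z_n$ inside $B_n\cap U_{H_0(z_n,n)}$ and put $W_n=U_{H_1(z_n,n)}$. Otherwise let $B_{n+1}=B_n$. The sets $W_n$ cover $X$, and $z_m\in K\setminus W_n$ for $m>n$. So no finitely many of them cover $K$, a contradiction.
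\end{proof}

\section{Tree spaces}
In this section we regard every tree as a countable metric space and describe when it is compact or locally compact.

\begin{defin}
The tree space of $T$ has the nodes of $T$ as points and the basic sets
\[
U(\sigma,n)=\{\sigma\}\cup\{\tau\in T:\sigma\sqsubset\tau\wedge\tau(|\sigma|)\ge n\}\qquad(\sigma\in T,\ n\in\N).
\]
If $\tau\in U(\sigma,n)$ then $U(\tau,n)\subseteq U(\sigma,n)$, which gives the function $k$. For $g:T\to\N$ we put
\[
T_g=\{\sigma\in T:\forall k<|\sigma|\;\sigma(k)<g(\sigma|_k)\}.
\]
\end{defin}

\begin{lemma}\label{tree}
$\RCA$ proves that every tree space $T$ is metrizable and has a covering relation, and that $T$ is compact if $T_g$ is finite for every $g$.
\end{lemma}
\begin{proof}
Let $c(\sigma)$ be the binary word $0^{\sigma(0)}10^{\sigma(1)}1\cdots0^{\sigma(|\sigma|-1)}1$. For $\sigma\neq\tau$ put $d(\sigma,\tau)=2^{-l}$, where $l$ is the first position at which $c(\sigma)0^\omega$ and $c(\tau)0^\omega$ differ. Then $U(\sigma,n)$ is the closed ball of radius $2^{-|c(\sigma)|-n}$ about $\sigma$. So the identity is an effective homeomorphism with $(T,d)$.

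If a finite family of basic sets does not cover $T$, take an uncovered node whose proper initial segments are all covered. It is either the root or of the form $\sigma^\frown(m)$, where some $U(\sigma,n)$ in the family has $m<n$. There are only finitely many such nodes to check, so the covering relation exists.

Given a basic cover, let $B_\sigma$ be its first member containing $\sigma$, and choose $g(\sigma)$ with $U(\sigma,g(\sigma))\subseteq B_\sigma$. If $\tau\notin T_g$ and $k$ is least with $\tau(k)\ge g(\tau|_k)$, then $\tau|_k\in T_g$ and $\tau\in B_{\tau|_k}$. Hence the sets $B_\sigma$ with $\sigma\in T_g$ cover $T$.
\end{proof}

\begin{lemma}\label{treelc}
$\ACA$ proves that a tree space is locally compact if and only if for every node $\sigma$ there is an $n$ such that no child $\sigma^\frown(m)$ with $m\ge n$ is ill-founded.
\end{lemma}
\begin{proof}
Given such an $n$, the subspace $U(\sigma,n)$ is a copy of the tree space of a well-founded tree. It is compact by K\H{o}nig's lemma and Lemma~\ref{tree}.

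If there is no such $n$, then each neighborhood of $\sigma$ contains $f|_k$ for some branch $f$ and all large $k$. Cover $T$ by the sets $U(f|_k,f(k)+1)$ and the sets $U(\tau,0)$ with $\tau$ not on $f$. Each of them contains at most one node of $f$, so the neighborhood is not compact.
\end{proof}

\section{Eventual bounds and arithmetic transfinite recursion}
We now isolate the combinatorial principle through which the reversals pass.

\begin{defin}
Let $T$ be a tree and $g:T\to\N$. A sequence $\sigma_0\sqsubset\sigma_1\sqsubset\cdots$ in $T$ \emph{escapes} $g$ if $\sigma_{n+1}(|\sigma_n|)\ge g(\sigma_n)$ for all $n$. We call $g$ an \emph{eventual bound} for $T$ if no sequence escapes it. Equivalently, every branch $f$ satisfies $f(k)<g(f|_k)$ for all sufficiently large $k$.
\end{defin}

\begin{prop}\label{boundACA}
Over $\RCA$, suppose that every tree in which each node has at most two children has an eventual bound. Then $\ACA$ holds.
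\end{prop}
\begin{proof}
Let $h$ be an injection, and let $g$ be an eventual bound for
\[
T=\{\sigma:\forall k<|\sigma|\;(\sigma(k)=0\vee h(\sigma(k)-1)=k)\}.
\]
For $k\ge|\sigma|$ let $\sigma[k]$ be $\sigma$ extended by zeros to length $k$. Call $\sigma\in T$ good if $t+1<g(\sigma[h(t)])$ for every $t$ with $h(t)\ge|\sigma|$.

Suppose that no node is good. Put $\tau_0=\emptyset$. Given $\tau_n$, search for a $t$ witnessing that $\tau_n$ is not good, and put $\sigma_n=\tau_n[h(t)]$ and $\tau_{n+1}=\sigma_n^\frown(t+1)$. Then $(\sigma_n)_{n\in\N}$ escapes $g$, which is impossible.

So there is a good $\sigma$. For $k\ge|\sigma|$ we have $k\in\rng(h)$ if and only if $h(t)=k$ for some $t<g(\sigma[k])$. The part of the range below $|\sigma|$ exists by bounded $\Sigma^0_1$ comprehension. Hence $\rng(h)$ exists.
\end{proof}

\begin{prop}\label{boundATR}
Over $\ACA$, suppose that every tree in which each node has at most two ill-founded children has an eventual bound. Then $\ATR$ holds.
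\end{prop}
\begin{proof}
Let $(T_i)_{i\in\N}$ be trees with at most one branch each. The hypothesis applies to
\[
T=\{0^i:i\in\N\}\cup\{0^i1^\frown\sigma:i\in\N,\ \sigma\in T_i\}.
\]
Let $g$ be an eventual bound for $T$. For $\tau\in T$, let $S_\tau$ consist of the initial segments of $\tau$ and the nodes $\rho\sqsupseteq\tau$ of $T$ with $\rho(k)<g(\rho|_k)$ for $|\tau|\le k<|\rho|$. This is a finitely branching tree.

If $T_i$ has a branch, the corresponding branch of $T$ is eventually bounded by $g$, so $S_\tau$ is infinite for some $\tau\sqsupseteq 0^i1$. The converse holds by K\H{o}nig's lemma. Thus $\{i:T_i\text{ has a branch}\}$ has an arithmetic definition, and Theorem~\ref{simpson} applies.
\end{proof}

\section{Injections into scattered orders and complete spaces}
To obtain an eventual bound from an injection, we replace each edge of the tree by three. An escaping sequence then leaves us a choice at every step.

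\begin{defin}
For $\rho\in\N^{<\N}$ let $\pi(\rho)$ be the sequence of the same length with entries $\lfloor\rho(k)/3\rfloor$. We say that $\rho$ lies over $\pi(\rho)$. For a tree $T$, let $T^*$ be the tree of all sequences lying over nodes of $T$.
\end{defin}

\begin{lemma}\label{key}
$\RCA$ proves that $T$ has an eventual bound if there is an effectively continuous injection $\varphi:T^*\to Y$, where $Y$ is one of the following:
\begin{enumerate}[label={(\alph*)}]
\item a scattered linear order;
\item a weakly complete countable metric space;
\item a compact $eT_2$ CSC space.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(V_j)_{j\in\N}$ be the basis of $Y$. We attach to each $\rho\in T^*$ a finite list of basic neighborhoods of $\varphi(\rho)$.
\begin{itemize}
\item In case (a), for each $\rho'\ne\rho$ over $\pi(\rho)$, list whichever of $\oo{-\infty}{\varphi(\rho')}$ and $\oo{\varphi(\rho')}{+\infty}$ contains $\varphi(\rho)$.
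\item In cases (b) and (c) the space $Y$ is $eT_2$. List $V_{H_0(\varphi(\rho),y)}$ for each $y\in Y$ with $y\le|\rho|$ and $y\ne\varphi(\rho)$. In case (b), also list a ball about $\varphi(\rho)$ of radius at most $2^{-|\rho|}$.
\end{itemize}
There are $3^{|\sigma|}$ nodes over $\sigma\in T$. So we can effectively find $g(\sigma)$ such that, for each $\rho$ over $\sigma$, the image of $U(\rho,g(\sigma))$ lies in every set on the list of $\rho$.

Suppose that $(\sigma_n)_{n\in\N}$ escapes $g$. Dropping the first term, we may assume that $|\sigma_n|>n$. There are at least three nodes over $\sigma_0$, and each node over $\sigma_n$ has at least three extensions over $\sigma_{n+1}$. If $\rho$ lies over $\sigma_n$ and $\rho'\sqsupset\rho$ lies over a later $\sigma_m$, then $\rho'(|\rho|)\ge\sigma_{n+1}(|\sigma_n|)\ge g(\sigma_n)$. Therefore
\begin{equation}\label{list}
\varphi(\rho')\text{ belongs to every set on the list of }\rho.
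\end{equation}

\textbf{Case (a).} By recursion on $w\in2^{<\N}$, choose three nodes $l_w,m_w,r_w$ over $\sigma_{|w|}$ with
\[
\varphi(l_w)<\varphi(m_w)<\varphi(r_w),
\]
so that the nodes for $w0$ extend $l_w$ and the nodes for $w1$ extend $r_w$. This is possible because $\varphi$ is injective. By \eqref{list}, for all binary words $u,u'$ we have
\[
\varphi(m_{w0u})<\varphi(m_w)<\varphi(m_{w1u'}).
\]
The order on $2^{<\N}$ given by $w0u<w<w1u'$ is dense and has no endpoints. So $w\mapsto\varphi(m_w)$ yields an order embedding of $\Q$ into $Y$, a contradiction.

\textbf{Cases (b) and (c).} Choose $\rho_0\sqsubset\rho_1\sqsubset\cdots$ with $\rho_n$ over $\sigma_n$ and $z_n=\varphi(\rho_n)\ne n$. Again this is possible by injectivity. For $n\in Y$ put $W_n=V_{H_1(z_n,n)}$. This is a neighborhood of $n$, and by \eqref{list} it contains no $z_m$ with $m>n$. In case (c), the sets $W_n$ form a cover with no finite subcover. In case (b), they show that $(z_n)_{n\in\N}$ has no limit, although $d(z_n,z_m)\le2^{-n}$ for $n<m$ by \eqref{list}. Both are contradictions.
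\end{proof}

For the forward direction we need scattered orders. Their existence is classical; see Purisch \cite{Purisch} for a general theorem. The next statement is contained in \cite[Corollary 11.17]{G}. We give a separate proof, for the reason explained in Observation~\ref{gaps}.

\begin{prop}\label{order}
$\ATR$ proves that every $T_3$ scattered CSC space is homeomorphic to a scattered linear order.
\end{prop}
\begin{proof}
By Theorem~\ref{known}, we may assume that $X\neq\emptyset$ has an algebra of clopen sets and a rank function $\rk$ into a well-order. Each point has a neighborhood in which all other points have smaller rank. The choices below are arithmetic, so they can be made uniformly.

A \emph{block with center $x$} is a basic set $B\ni x$ whose other points have rank less than $\rk(x)$, with $B=\{x\}$ if $x$ is isolated. Every nonempty basic set splits into finitely or infinitely many blocks $B_0,B_1,\dots$: at each step take the least uncovered point and a block centered at it inside the uncovered part. Arrange these blocks as
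\[
B_0<B_2<B_4<\cdots<B_5<B_3<B_1.
\]
This arrangement is finite or of type $\omega+\omega^*$.

For a block $B$ with nonisolated center $x$, fix a neighborhood base $B=V_0\supsetneq V_1\supsetneq\cdots$ at $x$ consisting of basic sets. Split each ring $A_n=V_n\setminus V_{n+1}$ into blocks, and call these the children of $B$. Splitting $X$ and iterating gives a forest of blocks; from now on we consider only these blocks. The ranks of the centers decrease from parent to child, so the forest is well-founded and every point is the center of exactly one block. Order $X$ lexicographically, using the arrangement above in $X$ and in each ring, and using $A_0<A_1<\cdots<\{x\}$ in each block.

Blocks, rings and the sets $V_n$ are convex. Each block has its center as maximum. It also has a minimum, reached by passing repeatedly to the first child. So each ring has a minimum and a maximum.

We claim that every block is an open interval. For the blocks splitting $X$, the adjacent blocks supply the endpoints, with $\pm\infty$ at the two ends. Let $C$ be a child of $B$ in the ring $A_n$. The point immediately above $C$ is the minimum of the next block of $A_n$, or of $A_{n+1}$ if there is no next block. The point immediately below $C$ is the maximum of the previous block of $A_n$, or of $A_{n-1}$ if there is no previous block. If $C$ is the first block of $A_0$, it has the same left endpoint as $B$. The claim follows by induction on depth, and then each $V_n$ is an open interval too.

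Every point therefore has a neighborhood base consisting of open intervals. Moreover, if $a<x<b$, a member of the base at $x$ which omits $a$ and $b$ lies in $\oo{a}{b}$. So the order topology is the given topology.

Suppose that $D\subseteq X$ has the order type of $\Q$. If no block contains two points of $D$, then $\Q$ embeds into $\omega+\omega^*$, which is false. Otherwise take such a block $B$ whose center has least rank. By convexity $D\cap B$ contains a copy of $\Q$, and it meets each child of $B$ at most once. So $\Q$ embeds into $(\omega+\omega^*)\cdot\omega+1$, which is also false.
\end{proof}

\begin{thm}\label{main}
The following are equivalent over $\RCA$:
\begin{enumerate}
\item Arithmetic transfinite recursion.
\item Every $T_3$ scattered CSC space is effectively homeomorphic to a scattered linear order.
\item Every $uT_3$ scattered CSC space is completely metrizable.
\item Every locally compact countable metric space has an effectively continuous injection into a scattered linear order.
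\item Every locally compact countable metric space has an effectively continuous injection into a weakly complete countable metric space.
\item Every locally compact countable metric space has an effectively continuous injection into a compact $eT_2$ CSC space.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\to2)$ is Proposition~\ref{order}, and $(1\to3)$ is in Theorem~\ref{known}. Locally compact countable metric spaces are scattered by Proposition~\ref{lcscat}, which gives $(2\to4)$ and $(3\to5)$. For $(1\to6)$, embed the space into a well-order and add a maximum.

Now assume one of (4), (5) and (6). By Lemmas~\ref{tree} and~\ref{key}, a tree $T$ has an eventual bound whenever $T^*$ is locally compact. If each node of $T$ has at most two children, then $T^*$ is discrete and hence locally compact. So $\ACA$ holds by Proposition~\ref{boundACA}.

Next suppose that each node of $T$ has at most two ill-founded children. A branch of $T^*$ lies over a branch of $T$, so each node of $T^*$ has at most six ill-founded children. By Lemma~\ref{treelc}, $T^*$ is locally compact. So $\ATR$ holds by Proposition~\ref{boundATR}.
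\end{proof}

\begin{cor}\label{discrete}
When restricted to discrete countable metric spaces, each of the statements (2)--(6) of Theorem~\ref{main} is equivalent to $\ACA$ over $\RCA$.
\end{cor}
\begin{proof}
Our derivation of $\ACA$ used only discrete spaces. Conversely, $\ACA$ proves that a discrete space is homeomorphic to $\N$ or to a finite initial segment of it. These are scattered orders, are complete in the usual metric, and embed into $\N+1$.
\end{proof}

\begin{cor}
For every hyperarithmetic set $H$ there is a recursive locally compact countable metric space $X$ with the following property. If $\varphi$ is a continuous injection of $X$ into a space $Y$ as in Lemma~\ref{key}, then $H$ is computable from $\varphi$, any witness to its continuity, and the presentation of $Y$ (including $H_0,H_1$ in case (c)).
\end{cor}
\begin{proof}
There is a recursive tree $T$ with a unique branch $f$ such that $H\le_T f$ \cite[Section II.4]{Sacks}. Take $X=T^*$. The data compute the eventual bound $g$ of Lemma~\ref{key}. For a long enough $\tau\sqsubset f$, the function $f$ is the unique branch of the tree $S_\tau$ defined as in Proposition~\ref{boundATR}. This tree is $g$-recursive and $g$-recursively bounded, so $f\le_T g$.
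\end{proof}

\begin{obs}\label{gaps}
Two arguments in the arXiv version of \cite{G} appear to need correction, and we use neither. The intervals in the proof of Theorem 11.15, on which Corollary 11.17 depends, need not cover the space. For the subspace of $\omega^2+1$ obtained by deleting the points $\omega\cdot n$ with $n\geq 1$, they miss $\omega^2$. Also, the proof of $(5\to3)$ in Theorem 11.14 turns a continuous bijection into an embedding by isolating points, and this fails for a continuous bijection from $(\omega+1)\sqcup\omega$ onto $\omega+1$. Both statements are correct. The proof of Proposition~\ref{order} gives scattered orders, and Theorem~\ref{main}(4) gives the reversal of Kat\v{e}tov's theorem, since well-orders are scattered.
\end{obs}

\section{Local compactness}
In the presence of $\Sigma^1_1$ choice, local compactness is equivalent to a $\Pi^1_1$ formula. We show that $\ACA$ does not suffice. Let $\mathrm{ARITH}$ be the $\omega$-model of arithmetic sets.

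\begin{thm}\label{notpi}
No $\Pi^1_1$ formula, even with parameters, defines the locally compact CSC spaces in $\mathrm{ARITH}$. In particular, local compactness is not equivalent to a $\Pi^1_1$ formula over $\ACA$.
\end{thm}
\begin{proof}
Let $O=\emptyset^{(\omega)}$, and let $Z_k$ code $k$ together with the first $k$ columns of $O$. The predicate ``$Z=Z_k$'' is arithmetic in $Z$ and $k$. We may assume that a computation of $k$ steps queries only the first $k$ columns. So the following predicate of $e,n,Z$ is arithmetic: for some $k$, we have $Z=Z_k$ and $\Phi^O_e(n)$ halts in exactly $k$ steps. For given $e,n$ it has at most one solution $Z$, and any solution is an arithmetic set.

The normal form theorem with unique Skolem functions \cite[Lemma V.5.4]{Simp} now gives a recursive family of trees $T_{e,n}$ such that, in $\mathrm{ARITH}$, each has at most one branch and $T_{e,n}$ has a branch exactly when $\Phi_e^O(n)$ halts. Put
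\[
S_e=\{\emptyset\}\cup\{(n)^\frown\sigma:n\in\N,\ \sigma\in T_{e,n}\}.
\]
By Lemma~\ref{treelc}, $S_e$ is locally compact in $\mathrm{ARITH}$ if and only if $\Phi_e^O$ has finite domain. The set of such $e$ is $\Sigma^0_2$-complete relative to $O$.

On the other hand, let $\psi$ be arithmetic with parameters in $\mathrm{ARITH}$. Then $\forall Z\,\psi(S_e,Z)$ holds in $\mathrm{ARITH}$ if and only if $\psi(S_e,\Phi_j^{\emptyset^{(k)}})$ holds for all $j,k$ for which $\Phi_j^{\emptyset^{(k)}}$ is a characteristic function. For fixed $e,j,k$ this condition is an arithmetic sentence, which $O$ decides uniformly. So the set of $e$ defined by a $\Pi^1_1$ formula is $\Pi^0_1$ relative to $O$.
\end{proof}

\part{Compactness and metrization of CSC spaces}
This part concerns the behavior of compact spaces without arithmetic comprehension, and the number of jumps needed to compute a metric.

\section{Compactifications}
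Dorais \cite[Example 5.4]{Dorais} built an infinite compact discrete space from a failure of $\ACA$, by making many basic neighborhoods cofinite. We use this idea to compactify an arbitrary $T_2$ space.

\begin{thm}\label{compactify}
$\RCA+\neg\ACA$ proves that every $T_2$ CSC space $X$ effectively embeds into a compact $T_2$ CSC space $Y$. If $X$ is $T_3$, then so is $Y$.
\end{thm}
\begin{proof}
Let $h$ be an injection whose range does not exist. We may assume that $X$ consists of even numbers. Put $p_n=2n+1$ and $Y=X\cup\{p_n:n\in\N\}$. The basic sets of $Y$ are those of $X$ together with
\[
N(p_n,s)=\{p_n\}\cup\{y\in Y:\exists t\,(s\le t\le y\wedge h(t)=n)\}.
\]
If $h(t)=n$ for some $t\ge s$, this set contains all points $y\ge t$. Otherwise it is $\{p_n\}$. For every $y\in Y$, the sets $N(y,s)$ decrease with $s$ and lie in $\{y\}\cup\{z:z\ge s\}$.

If $y\in N(p_n,s)$ and $y\ne p_n$, then $N(p_n,s)$ contains every point $z\ge y$, and so it contains $N(y,y)$. Hence, for every basic $B$ and $y\in B$, we can effectively find $s$ with $N(y,s)\subseteq B$. This gives a function $k$ for $Y$ and shows that the inclusion of $X$ is an effective embedding. The set $X$ is open and each $p_n$ is isolated. So $Y$ is the topological sum of $X$ and a discrete space, and it inherits the separation axioms.

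Consider a basic cover of $Y$. Suppose that it has no member $N(p_n,s)$ with $h(t)=n$ for some $t\ge s$. Then all of its members of the form $N(p_n,s)$ are singletons. So for each $n$ we can find $s(n)$ such that $N(p_n,s(n))$ is in the cover, and $n\in\rng(h)$ if and only if $h(t)=n$ for some $t<s(n)$. This contradicts the choice of $h$. Therefore some member of the cover is cofinite, and there is a finite subcover.
\end{proof}

\begin{cor}\label{compscat}
Over $\RCA$:
\begin{enumerate}
\item The statement that every compact $T_2$ CSC space is scattered is equivalent to $\ACA$. The same holds with $T_3$ in place of $T_2$.
\item The statement that every $T_3$ scattered CSC space effectively embeds into a compact $T_2$ CSC space is equivalent to $\neg\ACA\vee\ATR$. In particular, it does not imply $\ACA$.
\end{enumerate}
\end{cor}
\begin{proof}
Over $\ACA$, every $T_2$ space is $eT_2$. So (1) follows from Proposition~\ref{lcscat} and from Theorem~\ref{compactify} applied to $\Q$. The statement in (2) follows from $\neg\ACA$ by Theorem~\ref{compactify}, and from $\ATR$ by Theorem~\ref{known}. Together with $\ACA$ it implies Theorem~\ref{main}(6), and hence $\ATR$.
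\end{proof}

\section{Completeness of compact metric spaces}
Whether compactness implies completeness depends on which form of each notion is used.

\begin{lemma}\label{accum}
$\RCA$ proves that in a strongly compact $T_1$ CSC space every infinite set $S$ has an accumulation point, that is, a point each of whose neighborhoods has infinite intersection with $S$.
\end{lemma}
\begin{proof}
Otherwise each $x$ has a neighborhood meeting $S$ in at most $x$. Then the sets $X\setminus\{y\in S:y\ge n\}$ are open. They form an increasing cover, and none of them is $X$.
\end{proof}

\begin{prop}\label{complete}
$\RCA$ proves that strongly compact countable metric spaces are complete, and that compact countable metric spaces are weakly complete.
\end{prop}
\begin{proof}
Let $(z_n)_{n\in\N}$ be a Cauchy sequence in a strongly compact space. If its values are bounded as natural numbers, the distances between distinct values have a positive lower bound, and the sequence is eventually constant. Otherwise it has a numerically increasing subsequence, whose range exists. An accumulation point of this range is a limit of the sequence.

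For the second claim, suppose that $d(z_n,z_m)\le2^{-n}$ for $n<m$ and that there is no limit. For each $x$, search for an $n$ with $d(x,z_n)>2^{-n+1}$, and take a basic ball about $x$ of radius at most $2^{-n}$. This ball contains no $z_m$ with $m\ge n$. So these balls form a cover with no finite subcover.
\end{proof}

The tree in the next proof is the usual one for reversing K\H{o}nig's lemma \cite[Theorem III.7.2]{Simp}. Trees of this kind are used to study compactness in \cite{Shafer} and \cite[Section 6]{G}.

\begin{thm}\label{effcomplete}
Over $\RCA$, arithmetic comprehension is equivalent to every effectively compact countable metric space being complete.
\end{thm}
\begin{proof}
Over $\ACA$ compact spaces are strongly compact, so Proposition~\ref{complete} gives one direction.

Suppose that the range of an injection $h$ does not exist. Let $T$ consist of all $\sigma$ such that, for each $k<|\sigma|$, either $\sigma(k)>0$ and $h(\sigma(k)-1)=k$, or $\sigma(k)=0$ and $h(t)\ne k$ for all $t<|\sigma|$. Give $T$ the metric of Lemma~\ref{tree}.

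Suppose that some $T_g$ is infinite. Its levels are finite and can be listed effectively. So it has nodes of every length, and there is a function $\beta$ with $\sigma(k)<\beta(k)$ for all $\sigma\in T_g$ and $k<|\sigma|$. If $h(t)=k$, take $\sigma\in T_g$ longer than both $t$ and $k$. Then $t+1=\sigma(k)<\beta(k)$. Thus $\rng(h)$ exists, a contradiction. By Lemma~\ref{tree} and Theorem~\ref{known}, $(T,d)$ is effectively compact.

Let $\sigma_s\in T$ have length $s$, with $\sigma_s(k)=t+1$ if $t<s$ and $h(t)=k$, and with $\sigma_s(k)=0$ if there is no such $t$. For each $k$ the set $\{t:h(t)<k\}$ is bounded, so $\sigma_s|_k$ is eventually constant. Hence $(\sigma_s)_{s\in\N}$ is Cauchy. Given $\tau\in T$, the sequence eventually extends a fixed $\rho$ of length $|\tau|+1$, and from then on $d(\sigma_s,\tau)\ge2^{-|c(\rho)|}$. So it has no limit.
\end{proof}

\section{Linear orders}
Genovesi \cite[Theorem 7.6]{G} proved the second assertion of the next theorem under the additional assumption that $\omega^\omega$ is well-founded. As in his proof, we put the numerically least point of each clopen piece at the top of that piece.

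\begin{thm}\label{well}
$\RCA$ proves that every nonempty effectively compact $eT_2$ CSC space is effectively homeomorphic to the upper limit topology of a linear order with a maximum. If the space is strongly compact, then this order is a well-order.
\end{thm}
\begin{proof}
By Theorem~\ref{known}, we may assume that $X$ has an algebra of clopen sets and a covering relation. Then emptiness of basic sets is decidable. So we can effectively list the \emph{$n$-cells}, the nonempty atoms of the algebra generated by $U_0,\dots,U_{n-1}$. Let $C_n(x)$ be the $n$-cell containing $x$.

Order the $n$-cells by recursion on $n$. The previous order is kept, and when a cell splits, the half containing its numerically least point goes to the right. Put $x\prec y$ if $C_n(x)$ is to the left of $C_n(y)$ for some $n$. Since $X$ is $T_0$, this is a $\Delta^0_1$ linear order. Every cell is convex, and its numerically least point is its $\prec$-maximum. In particular $X$ has a maximum.

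For all large $n$, the point $x$ is numerically least in $C_n(x)$. For such $n$ we have $C_n(x)=\oc{a}{x}$, where $a$ is the maximum of the preceding $n$-cell, or $-\infty$ if there is none. Given $U_i\ni x$, search for such an $n$ with $n>i$; then $\oc{a}{x}\subseteq U_i$. Given $b\prec x$, search for such an $n$ with $b\notin C_n(x)$; then $C_n(x)\subseteq\oc{b}{x}$. So the identity is an effective homeomorphism.

Suppose that $(a_n)_{n\in\N}$ is $\prec$-descending. Passing to a numerically increasing subsequence, we may assume that its range $S$ exists. If $x\prec a_n$ for all $n$, then $\oc{-\infty}{x}$ misses $S$. Otherwise $a_n\prec x$ for some $n$, and $\oc{a_n}{x}\cap S$ is finite. So $S$ has no accumulation point, and $X$ is not strongly compact by Lemma~\ref{accum}.
\end{proof}

The use of the upper limit topology is essential.

\begin{thm}\label{wellACA}
The following are equivalent over $\RCA$:
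\begin{enumerate}
\item Arithmetic comprehension.
\item Every strongly effectively compact $eT_2$ CSC space is well-orderable.
\item Every strongly effectively compact $eT_2$ CSC space is orderable.
\end{enumerate}
\end{thm}
\begin{proof}
Over $\ACA$ the two topologies on a well-order are effectively the same. So Theorem~\ref{well} gives $(1\to2)$, and $(2\to3)$ is immediate.

Assume (3). For an injection $h$, let
\[
T=\{\emptyset\}\cup\{(n):n\in\N\}\cup\{(n,t):h(t)=n\}.
\]
Every neighborhood of the root is cofinite, so $T$ is strongly compact. By Lemma~\ref{tree}, it is $eT_2$ and has a covering relation. Let $\prec$ be an order on $T$ for which the identity is an effective homeomorphism.

The order topology is $eT_2$, so adjacency is decidable, as observed in \cite[Section 7]{Dorais}. Indeed, given $a\prec b$, find disjoint intervals $\oo{u}{v}\ni a$ and $\oo{u'}{v'}\ni b$. Then $\oo{a}{b}$ is empty if and only if $b\preceq v$ and $u'\preceq a$.

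Each node $(n)$ is isolated. Unless it is one of the at most two endpoints of the order, we can search for its two neighbors and obtain an interval equal to $\{(n)\}$. Effective continuity then gives an $s$ with $U((n),s)=\{(n)\}$. Now $n\in\rng(h)$ if and only if $h(t)=n$ for some $t<s$. Hence $\rng(h)$ exists.
\end{proof}

\section{Degrees of metrics}
For a recursive $T_3$ CSC space $X$, let $M(X)$ be the set of Turing degrees which compute a metric on $X$ together with witnesses that the identity is an effective homeomorphism. Applying Theorem~\ref{known}(1) in the $\omega$-model of sets below a given degree, we see that $M(X)$ is the set of degrees computing functions $R_0,R_1$ for $X$. Shafer asked which sets of degrees arise in this way \cite[Question 15.10]{G}.

DeLapo and Gonzalez \cite{DG} proved that regularity is $\Pi^0_5$-complete. We show that the sets $M(X)$ correspond exactly to the Skolem functions of monotone $\Pi^0_5$ sentences. Our space is a variant of the one in their hardness proof.

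\begin{defin}
A recursive relation $\theta(n,j,y,m,z)$ is \emph{admissible} if its truth is preserved when $j$ or $m$ is increased, and $\forall n\,\exists j\,\forall y\,\exists m\,\forall z\,\theta$ holds. Let $D(\theta)$ be the set of degrees computing functions $r,b$ such that $\theta(n,r(n),y,b(n,y),z)$ holds for all $n,y,z$.
\end{defin}

\begin{thm}\label{degrees}
A set of degrees equals $M(X)$ for some recursive $T_3$ CSC space $X$ if and only if it equals $D(\theta)$ for some admissible $\theta$. The space can always be chosen scattered.
\end{thm}
\begin{proof}
Let $X$ be given. If $n$ codes a pair $(x,i)$ with $x\in U_i$, let $\theta(n,j,y,m,z)$ say
\[
z\in N(x,j)\to\bigl(z\in U_i\wedge(y\in X\setminus U_i\to z\notin N(y,m))\bigr).
\]
For other $n$ let $\theta$ be true. By regularity, $\theta$ is admissible. Given $r,b$, the indices of $N(x,r(n))$ and $N(y,b(n,y))$ serve as $R_0(x,i)$ and $R_1(x,i,y)$. Given $R_0,R_1$, we may take $r(n)=R_0(x,i)$ and $b(n,y)=R_1(x,i,y)$ on the relevant arguments. So $M(X)=D(\theta)$.

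Now let $\theta$ be admissible. The space $X$ has points $x_n$ and $q_{n,y}$ for all $n,y$, and a point $p_{n,j,y,m,z}$ for each tuple at which $\theta$ fails. Its basic sets are the singletons of the points $p$ and the sets
\begin{align*}
P(n,J)&=\{x_n\}\cup\{p_{n,j,y,m,z}\in X:j\ge J,\ y,m,z\text{ arbitrary}\},\\
Q(n,y,L)&=\{q_{n,y}\}\cup\{p_{n,j,y,m,z}\in X:m\ge L,\ j,z\text{ arbitrary}\}.
\end{align*}
The only basic neighborhoods of $x_n$ and $q_{n,y}$ are the decreasing families just displayed. So $X$ is a recursive $T_1$ CSC space. It is scattered, because the points $p$ are isolated and the other points form a discrete subspace. By monotonicity,
\begin{equation}\label{disj}
P(n,J)\cap Q(n,y,L)=\emptyset\iff\forall z\,\theta(n,J,y,L,z).
\end{equation}

Suppose that $r,b$ are given. Let $R_0$ shrink a neighborhood of $x_n$ to some $P(n,J)$ with $J\ge r(n)$, a neighborhood of $q_{n,y}$ to some $Q(n,y,L)$ with $L\ge b(n,y)$, and a neighborhood of a point $p$ to its singleton. For a point outside the chosen set we can effectively find a disjoint neighborhood. For the pairs $x_n,q_{n,y}$ this follows from \eqref{disj}. If one of the two points is a point $p$, use its singleton, taking $J$ or $L$ large when needed. For all other pairs any basic neighborhoods are disjoint. Thus $X$ is $T_3$ and $D(\theta)\subseteq M(X)$.

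Conversely, apply $R_0$ to $x_n\in P(n,0)$ to obtain a set $P(n,r(n))$. Since $q_{n,y}\notin P(n,0)$, the function $R_1$ gives a set $Q(n,y,b(n,y))$ disjoint from it. By \eqref{disj}, the functions $r,b$ are as required. So $M(X)\subseteq D(\theta)$.
\end{proof}

\begin{cor}\label{triple}
Every $M(X)$ contains $\mathbf{0}'''$. There is a recursive scattered $T_3$ CSC space $X$ with $M(X)=\{\mathbf{a}:\mathbf{a}\ge\mathbf{0}'''\}$.
\end{cor}
\begin{proof}
The condition $\forall y\,\exists m\,\forall z\,\theta$ is $\Pi^0_3$, so $\emptyset'''$ computes suitable $r$ and $b$ for every admissible $\theta$.

Let $F(n)$ be the largest halting time among those of the computations $\Phi^{\emptyset}_n(n)$, $\Phi^{\emptyset'}_n(n)$ and $\Phi^{\emptyset''}_n(n)$ which halt, or $0$ if none does. Any function $r\ge F$ computes $\emptyset'$, then $\emptyset''$, and then $\emptyset'''$. The relation $j\ge F(n)$ is $\Pi^0_3$, say $\forall y\,\exists m\,\forall z\,\theta_0(n,j,y,m,z)$ with $\theta_0$ recursive. Let $\theta(n,j,y,m,z)$ be
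\[
\exists j'\le j\;\forall y'\le y\;\exists m'\le m\;\forall z'\le z\;\theta_0(n,j',y',m',z').
\]
This is monotone in $j$ and $m$. By the pigeonhole principle, $\forall y\,\exists m\,\forall z\,\theta$ holds if and only if some $j'\le j$ satisfies $j'\ge F(n)$, that is, if and only if $j\ge F(n)$. So $\theta$ is admissible and $D(\theta)$ is the cone above $\mathbf{0}'''$.
\end{proof}

\section{Summary}
The questions of \cite[Section 15]{G} have the following answers. All equivalences are over $\RCA$.
\begin{description}
\item[15.3] $\RCA$ proves that strongly compact metric spaces are complete. For effectively compact metric spaces the statement is equivalent to $\ACA$ (Proposition~\ref{complete}, Theorem~\ref{effcomplete}).
\item[15.4] The scatteredness of compact $T_2$ spaces is equivalent to $\ACA$. For compact $eT_2$ spaces it is provable in $\RCA$ (Corollary~\ref{compscat}, Proposition~\ref{lcscat}).
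\item[15.5] The well-foundedness of $\omega^\omega$ is not needed to well-order strongly effectively compact $eT_2$ spaces in the upper limit topology. For the order topology the statement is equivalent to $\ACA$ (Theorems~\ref{well} and~\ref{wellACA}).
\item[15.6] The complete metrizability of $uT_3$ scattered spaces implies $\ACA$, and is equivalent to $\ATR$ (Theorem~\ref{main}).
\item[15.7] The embeddability of $T_3$ scattered spaces into compact $T_2$ spaces does not imply $\ACA$. It is equivalent to $\neg\ACA\vee\ATR$ (Corollary~\ref{compscat}).
\item[15.8] Local compactness is not $\Pi^1_1$ over $\ACA$ (Theorem~\ref{notpi}).
\item[15.9] $\ACA$ does not prove that every $T_3$ scattered space is homeomorphic to a scattered linear order. This statement is equivalent to $\ATR$ (Theorem~\ref{main}).
\item[15.10] The sets of degrees of metrics are exactly the sets $D(\theta)$, and $\mathbf{0}'''$ is the optimal bound (Theorem~\ref{degrees}, Corollary~\ref{triple}).
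\end{description}

\begin{q}
Suppose that every effectively compact $eT_2$ CSC space is effectively homeomorphic to the upper limit topology of a well-order. Does $\ACA$ follow over $\RCA$?
\end{q}

\begin{q}
Over $\ACA$, continuity and effective continuity coincide. Does statement (4) of Theorem~\ref{main} still imply $\ACA$ over $\RCA$ if the injection is only required to be continuous?
\end{q}

\end{document}
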